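\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\DeclareMathOperator{\capa}{cap}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
\textbf{A short proof of Dubinin's coefficient inequality\\
for Steiner symmetrization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} Let $f(z)=a_1z+a_0+a_{-1}/z+\ldots$ map the domain
$|z|>1$ conformally onto the exterior of a continuum. Dubinin showed that
Steiner symmetrization of the continuum with respect to the real axis does
not increase $|a_1|^2-\Re a_1a_{-1}$. We deduce this in a few lines from the
classical P\'olya--Szeg\H{o} inequality for $|a_1|$, applied to the continuum
with two long arcs attached. The same computation gives Dubinin's companion
inequality for subcontinua of the symmetrized set.

\textbf{Keywords:} Steiner symmetrization, logarithmic capacity, univalent
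function, slit mapping.

\begin{center}\textbf{\S\,1. Introduction and statement of results}\end{center}

Let $E\subset\mathbb C$ be a continuum; all continua in this note are bounded
and contain more than one point. Write $l(u)$ for the line $\Re w=u$ and $\mu$
for linear Lebesgue measure. The \textit{Steiner symmetrization} of $E$ with
respect to the real axis is the continuum
$$
E^*=\{u+iv:\ E\cap l(u)\ne\varnothing,\ \ 2|v|\le\mu(E\cap l(u))\}.
$$
Let $\Omega(E)$ be the component of $\overline{\mathbb C}\setminus E$ that
contains $\infty$; in particular,
$\Omega(E^*)=\overline{\mathbb C}\setminus E^*$. Consider univalent conformal
maps
$$
f(z)=a_1z+a_0+\frac{a_{-1}}{z}+\ldots,\qquad
f^*(z)=a_1^*z+a_0^*+\frac{a_{-1}^*}{z}+\ldots
$$
of $D=\{z:|z|>1\}$ onto $\Omega(E)$ and $\Omega(E^*)$. The number $|a_1|$ is
the logarithmic capacity $\capa E$, and the classical theorem of P\'olya and
Szeg\H{o} [1] says that
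$$
\capa E\ge\capa E^*\quad\mbox{for every continuum }E.\eqno(1)
$$
Dubinin [2] found the following two inequalities, which involve the
coefficient $a_{-1}$ as well. Our purpose is to give a simpler proof of them.

\vskip0.3cm
\textbf{Theorem 1} (Dubinin). \textit{For every continuum $E$,}
$$
|a_1|^2-\Re a_1a_{-1}\ge|a_1^*|^2-\Re a_1^*a_{-1}^*.\eqno(2)
$$

\textbf{Theorem 2} (Dubinin). \textit{If $\widetilde E\subset E^*$ is a
continuum and
$\widetilde f(z)=\widetilde a_1z+\widetilde a_0+\widetilde a_{-1}/z+\ldots$
is a univalent conformal map of $D$ onto $\Omega(\widetilde E)$, then}
$$
|a_1^*|^2-\Re a_1^*a_{-1}^*\ge
|\widetilde a_1|^2-\Re\widetilde a_1\widetilde a_{-1}.\eqno(3)
$$

The proof of Theorem 1 in [2] is the only one we know of for an arbitrary
continuum. It exhausts $\Omega(E)$ by subdomains, cuts each of them along the
zero line of a difference of two Green functions, and symmetrizes with respect
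to a large circle. It then uses a symmetrization theorem for inner radii and
Green functions at two points, a lemma comparing the two symmetrizations
(whose proof is omitted there), and a monotonicity theorem of Schiffer.

The proof below needs only (1) and Koebe's one-quarter theorem. We prolong $E$
along a streamline of the horizontal flow past $E$. The capacity of the
prolonged set is known exactly, and its symmetrization contains $E^*$ and two
distant real points. When (1) is applied to this set, the leading terms
cancel, and the next terms give (2) and (3). No regularity of $E$ is needed,
so $E$ does not have to be approximated.

Two features of the argument have precedents. A curve is adjoined to the set
before symmetrization in [2], and our streamline may be viewed as a limiting
position of the zero line used there. Also, a coefficient inequality is read
off from an asymptotic expansion in [2]. The half-plane capacity, to which the
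left side of (2) reduces for symmetric sets, is obtained from an expansion of
the inner radius by Dubinin [3], Dubinin and Vuorinen [4], and Rohde and Wong
[5]; in [3] and [4] this serves to transfer classical symmetrization
inequalities. Our contribution is to stop the streamline at two finite points,
which makes the ordinary inequality (1) sufficient.

The prolongation is constructed in \S\,2, and both theorems are proved in
\S\,3. For completeness, the Appendix recalls a proof of (1).

\begin{center}\textbf{\S\,2. Prolongation along a streamline}\end{center}

Put
$$
c(E)=|a_1|^2-a_1a_{-1}.
$$
This number is unchanged if $E$ is translated or if $f(z)$ is replaced by
$f(e^{i\theta}z)$. From now on we take $a_1>0$. The \textit{slit map} of $E$,
$$
p(w)=a_1\Bigl(z+\frac1z\Bigr)+a_0,\qquad z=f^{-1}(w),
$$
takes $\Omega(E)$ univalently onto the exterior of the horizontal segment
$[a_0-2a_1,\,a_0+2a_1]$. Near infinity we have
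$p(w)-w=(a_1-a_{-1})/z+O(z^{-2})$ and $1/z=a_1/w+O(w^{-2})$. Hence
$$
p(w)=w+\frac{c(E)}{w}+O(w^{-2}),\qquad
p^{-1}(\zeta)=\zeta-\frac{c(E)}{\zeta}+O(\zeta^{-2}).\eqno(4)
$$

\textbf{Lemma 1.} \textit{If $a_0=0$ and $R>2a_1$, then there is a continuum
$K$ of capacity $R/2$ that contains $E$ and the two points $p^{-1}(\pm R)$.}

\vskip0.2cm
\textit{Proof.} The function $\frac R2(z+1/z)$ maps $D$ univalently onto the
exterior of the segment $[-R,R]\supset[-2a_1,2a_1]$. Therefore
$$
p^{-1}\Bigl(\frac R2\Bigl(z+\frac1z\Bigr)\Bigr)=\frac R2\,z+\ldots
$$
maps $D$ univalently onto a simply connected subdomain of $\Omega(E)$ that
contains neither of the points $p^{-1}(\pm R)$. Take for $K$ the complement of
this subdomain. \hfill$\square$

\vskip0.3cm
\textbf{Lemma 2.} \textit{If a continuum $L$ contains $E$ and two distinct
points $w_1,w_2\in\Omega(E)$, then $|p(w_1)-p(w_2)|\le4\capa L$.}

\vskip0.2cm
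\textit{Proof.} This is the classical diameter estimate, carried over by $p$.
Let $k(z)=bz+\ldots$, where $b=\capa L$, map $D$ univalently onto
$\Omega(L)\subset\Omega(E)\setminus\{w_1,w_2\}$. The function
$$
\frac{b}{p(k(1/\tau))-p(w_2)}=\tau+\ldots
$$
is holomorphic and univalent for $|\tau|<1$ and omits the value
$b/(p(w_1)-p(w_2))$. By Koebe's theorem, any value omitted by such a function
has modulus at least $1/4$ ([6], Ch.~II, \S\,4). \hfill$\square$

\begin{center}\textbf{\S\,3. Proofs}\end{center}

\textit{Proof of Theorem} 1. We show that
$$
\Re c(E)\ge\Re c(\widetilde E)\quad
\mbox{for every continuum }\widetilde E\subset E^*.\eqno(5)
$$
The case $\widetilde E=E^*$ is (2).

Translating $E$ by $-a_0$, and $E^*$ and $\widetilde E$ by $-\Re a_0$, we may
assume that $a_0=0$. Let $R$ be large and let $K$ be the continuum of Lemma~1.
By the definition of symmetrization, $K^*$ contains $E^*$ and the real part of
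every point of $K$. Thus $K^*$ contains $\widetilde E$ and the two real points
$$
u_\pm=\Re p^{-1}(\pm R)=\pm\Bigl(R-\frac{\Re c(E)}{R}\Bigr)+O(R^{-2}),
$$
which lie in $\Omega(\widetilde E)$ when $R$ is large. Let $\widetilde p$ be
the slit map of $\widetilde E$. The expansion (4) for $\widetilde E$ gives
$$
\Re\widetilde p(u_\pm)=
\pm\Bigl(R-\frac{\Re c(E)-\Re c(\widetilde E)}{R}\Bigr)+O(R^{-2}).
$$
Now apply Lemma 2 to the continua $\widetilde E\subset K^*$, and then (1) to
$K$:
\begin{align*}
2R-\frac2R\bigl(\Re c(E)-\Re c(\widetilde E)\bigr)+O(R^{-2})
&\le|\widetilde p(u_+)-\widetilde p(u_-)|\\
&\le4\capa K^*\le4\capa K=2R.
\end{align*}
Subtracting $2R$, multiplying by $R$ and letting $R\to\infty$, we get (5).
\hfill$\square$

\vskip0.3cm
\textit{Proof of Theorem} 2. Since $(E^*)^*=E^*$, we can apply (5) with $E^*$
in place of $E$. This is (3). \hfill$\square$

\begin{center}\textbf{Appendix. The P\'olya--Szeg\H{o} inequality}\end{center}

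What follows is the classical level-curve proof of (1) (compare [1]), in
length--area form. It is not new, and a reader who knows (1) can skip it.

Let $g=\log|f^{-1}|$. For $t>0$ the analytic Jordan curve $\{g=t\}$ bounds a
compact set $E(t)$ with $E$ in its interior. Put
$h(u,t)=\frac12\mu(E(t)\cap l(u))$. Below, the subscripts $u$ and $t$ denote
partial derivatives, and integrals in $u$ are taken over the projection of
$E(t)$ on the real axis.

Fix $t$. For all but finitely many $u$ in the projection, the line $l(u)$
crosses $\{g=t\}$ transversally, at finitely many points and at two points at
least. The ordinates $v$ of these points are locally smooth functions of
$(u,t)$. Since $E(t)$ grows with $t$, summation over the points gives
$2h_t=\sum|v_t|>0$ and $2|h_u|\le\sum|v_u|$. By the triangle and
Cauchy--Schwarz inequalities,
$$
4(1+h_u^2)\le\Bigl(\sum\sqrt{1+v_u^2}\Bigr)^2
\le2h_t\sum\frac{1+v_u^2}{|v_t|}.
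$$
Differentiating the identity $g(u+iv)=t$, we find
$\sqrt{1+v_u^2}/|v_t|=|\nabla g|$. Hence
$$
\int\frac{1+h_u^2}{h_t}\,du\le\frac12\int_{\{g=t\}}|\nabla g|\,|dw|=\pi.
\eqno(6)
$$

Let $g^*=\log|(f^*)^{-1}|$ and $\rho=|\nabla g^*|$. Both are symmetric in the
real axis, since $g^*$ is the Green function of $\Omega(E^*)$ with pole at
infinity. The function $h(\cdot,t)$ is continuous, positive inside the
projection and zero at its ends. The graphs of $\pm h(\cdot,t)$ form a Jordan
curve surrounding $E^*$, and $\arg(f^*)^{-1}$ changes by $2\pi$ along it.
Consequently $\int\rho(u+ih)\sqrt{1+h_u^2}\,du\ge\pi$. By (6) and the
Cauchy--Schwarz inequality,
$$
\int\rho^2(u+ih)\,h_t\,du\ge\pi.
$$
Integrate over $0<t<T$. As $h$ is non-decreasing in $t$, the substitution
$v=h(u,t)$ and the symmetry of $\rho$ yield
$$
2\pi T\le\iint_{E(T)^*\setminus E^*}\rho^2\,du\,dv.\eqno(7)
$$
As $T\to\infty$, the set $E(T)$, and hence $E(T)^*$, lies in a disc
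$|w|\le|a_1|e^T+O(1)$. So on $E(T)^*\setminus E^*$ we have $g^*\le M$, where
$M=T+\log|a_1/a_1^*|+o(1)$. The integral of $\rho^2$ over $\{0<g^*\le M\}$
equals $2\pi M$ by conformal invariance. Thus (7) gives $T\le M$, and in the
limit $|a_1|\ge|a_1^*|$. \hfill$\square$

\begin{center}\textbf{Bibliography}\end{center}

\begin{enumerate}
\item G. P\'olya and G. Szeg\H{o}, \textit{Isoperimetric inequalities in
mathematical physics}, Ann. of Math. Stud., vol.~27, Princeton Univ. Press,
Princeton, NJ 1951.
\item V. N. Dubinin, ``Steiner symmetrization and the initial coefficients of
univalent functions'', \textit{Izv. Ross. Akad. Nauk Ser. Mat.}
\textbf{74}:4 (2010), 75--82; English version, arXiv:1202.2633.
\item V. N. Dubinin, ``Lower bounds for the half-plane capacity of compact
sets and symmetrization'', \textit{Sb. Math.} \textbf{201}:11 (2010),
1635--1646.
\item V. N. Dubinin and M. Vuorinen, ``Ahlfors--Beurling conformal invariant
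and relative capacity of compact sets'', arXiv:1112.4245.
\item S. Rohde and C. Wong, ``Half-plane capacity and conformal radius'',
arXiv:1201.5878.
\item G. M. Goluzin, \textit{Geometric theory of functions of a complex
variable}, Transl. Math. Monogr., vol.~26, Amer. Math. Soc., Providence, RI
1969.
\end{enumerate}

\end{document}
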